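\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The higher rank Bannai--Ito symmetry of the superintegrable model\\ with reflections on $S^{n-1}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A short proof is given that the superintegrable model with reflections on the $(n-1)$-sphere has the higher rank Bannai--Ito algebra as its symmetry algebra. The anticommutator of an intermediate $\mathfrak{osp}(1|2)$ Casimir operator with a product of reflections is read off from the parallelogram law. A single linear map turns this identity into the Bannai--Ito relation, for all pairs of subsets at once. The normalized wavefunctions are recovered from a telescoping sum, without appeal to the Fischer decomposition or to a Cauchy--Kovalevskaia theorem.
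\end{abstract}

\section{Introduction}

This paper gives a short and self-contained proof of the theorem of De Bie, Genest, Lemay and Vinet \cite{DGLV} that identifies the symmetry algebra of their superintegrable model on $S^{n-1}$ with the Bannai--Ito algebra of rank $n-2$.

The rank one algebra encodes the bispectrality of the Bannai--Ito polynomials \cite{TVZ} and governs the recoupling of three representations of $\mathfrak{osp}(1|2)$ \cite{Racah}. It describes the symmetries of a Hamiltonian with reflections on $S^2$ \cite{S2}, and its rank two version does the same on $S^3$ \cite{S3}. In general the algebra has one generator $Q_A$ for each subset $A$ of $[n]=\{1,\dots,n\}$, and the relations are
\begin{align}\label{BI}
\{Q_A,Q_B\}=Q_{A\triangle B}+2Q_{A\cap B}\,Q_{A\cup B}+2Q_{A\setminus B}\,Q_{B\setminus A},
\end{align}
where $\{a,b\}=ab+ba$ and $A\triangle B=(A\cup B)\setminus(A\cap B)$.

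The main difficulty is to establish \eqref{BI}. In \cite{DGLV} these relations are imported from \cite{DGV}, where they rest on a direct calculation for $|B|=2$ followed by two inductions that divide by the parameters of the model. Other proofs reduce \eqref{BI} to rank one, by grouping tensor factors \cite{DGVV} or by means of the universal $R$-matrix \cite{CVZ}, and leave the rank one relation to a direct calculation. A generalization of the rank one relation is proved in \cite{GLV} by expanding both sides. Each of these proofs multiplies out two Casimir operators and compares terms that are quartic in the odd generators.

We shall see that no such product has to be expanded. If $R_B$ is the product of the reflections labelled by $B$, the parallelogram law gives
\begin{align}\label{mixed}
\{Q_A,R_B\}=R_{A\triangle B}+2Q_{A\cap B}\,R_{A\cup B}+2Q_{A\setminus B}\,R_{B\setminus A}.
\end{align}
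There is moreover a linear map $\Phi$ that sends each $R_C$ to $Q_C$ and treats the $Q$'s as constants. The image of \eqref{mixed} under $\Phi$ is \eqref{BI}.

The map $\Phi$ is not new. The formula $Q_C=\Phi(R_C)$ comes from Genest, Lapointe and Vinet \cite[Sections 3 and 4]{GLV}, who used it to construct centralizing elements. Oste \cite[Section 2]{Oste} recognized the same map, up to normalization, as an extremal projector. He recorded its linearity over the centralizer and used this in his study of the symmetries of Dirac--Dunkl operators. For two tensor factors, a relation of the type \eqref{mixed} occurs in the algebra of the dual $-1$ Hahn polynomials \cite{Hahn}. The contribution of the present paper is the identity \eqref{mixed} for arbitrary subsets, with the observation that it is a term-by-term preimage of \eqref{BI}. The standard facts about $\mathfrak{osp}(1|2)$ that are needed, all of which appear in \cite{DGLV,DGV}, are proved again. Apart from basic analysis, we only quote the series and the norm of the Jacobi polynomials, and these serve only for the wavefunctions.

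The outline is the following. Section 2 recalls the model, states the theorem and counts the independent constants of motion. Section 3 contains the construction from $\mathfrak{osp}(1|2)$ and the proof of \eqref{BI}. Section 4 treats the wavefunctions and corrects a constant in the spectrum given in \cite{DGLV}. Section 5 concludes.

\section{The superintegrable model on $S^{n-1}$}

Let $n\geq2$ and $\mu_1,\dots,\mu_n\geq0$. Operators act on smooth functions of $s\in\mathbb{R}^n$ defined off the coordinate hyperplanes. Let $R_i$ be the reflection $s_i\mapsto-s_i$, and put $R_A=\prod_{i\in A}R_i$ and $J_{jk}=-\mathrm{i}(s_j\partial_{k}-s_k\partial_{j})$. The Hamiltonian and the constants of motion of \cite{DGLV} are
\begin{align}
H&=\sum_{j<k}J_{jk}^2+|s|^2\sum_{i=1}^n\frac{\mu_i}{s_i^2}(\mu_i-R_i),\label{H}\\
M_A&=\Bigg(-\frac12+\sum_{i\in A}\big(\tfrac12+\mu_iR_i\big)+\sum_{\substack{j<k\\ j,k\in A}}\Big(-\mathrm{i}J_{jk}-s_k\frac{\mu_j}{s_j}R_j+s_j\frac{\mu_k}{s_k}R_k\Big)R_j\cdots R_{k-1}\Bigg)R_A.\label{M}
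\end{align}
In particular $M_\emptyset=-1/2$ and $M_{\{i\}}=\mu_i$. These operators contain only tangential derivatives. They therefore restrict to the sphere $|s|=1$, and so does every identity between them.

The theorem to be proved consists of three statements.
\begin{enumerate}
\item[(i)] \emph{The $M_A$ are the intermediate Casimir operators $Q_A$ of an $n$-fold product of realizations of $\mathfrak{osp}(1|2)$, and $H=S^2-S-(n-1)(n-3)/4$, where $S$ is the total sCasimir operator. All $M_A$ and all $R_i$ commute with $H$.}
\item[(ii)] \emph{The operators $Q_A=M_A$ satisfy \eqref{BI} for all $A,B\subset[n]$.}
\item[(iii)] \emph{The $2n-3$ operators $H$, $M_{\{1,k\}}$, $M_{\{2,k\}}$, with $3\leq k\leq n$, are algebraically independent: their ordered monomials are linearly independent on $S^{n-1}$. The model is thus maximally superintegrable.}
\end{enumerate}
As in \cite{DGLV}, the assertion that the symmetry algebra is the Bannai--Ito algebra means (i) and (ii).

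Statement (iii) depends only on the leading terms of \eqref{H} and \eqref{M}. Since the reflections permute the orthants freely, each operator under consideration is uniquely a sum $\sum_BL_BR_B$ with differential operators $L_B$. Up to terms of lower order, the monomial $H^a\prod_kM_{\{1,k\}}^{b_k}M_{\{2,k\}}^{c_k}$ is a single term $LR_B$. On the phase space $|s|=1$, $s\cdot\xi=0$, the principal symbol of $L$ is a nonzero multiple of
\[
|\xi|^{2a}\prod_{k\geq3}\ell_{1k}^{\,b_k}\ell_{2k}^{\,c_k},\qquad \ell_{jk}=s_j\xi_k-s_k\xi_j.
\]
The highest order part of a nontrivial linear relation among the monomials would thus give a nontrivial polynomial relation among $|\xi|^2$, $\ell_{1k}$, $\ell_{2k}$. At the point $s=(1,0,\dots,0)$, $\xi=(0,1,0,\dots,0)$, these functions have differentials $2\,d\xi_2$, $d\xi_k$, $-ds_k$. These are independent on the tangent space $ds_1=d\xi_1+ds_2=0$, so no such relation exists.

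\section{The symmetry algebra from $\mathfrak{osp}(1|2)$}

Set
\begin{align}
x_i=s_iR_{[i-1]},\qquad D_i=\Big(\partial_{i}-\frac{\mu_i}{s_i}R_i\Big)R_{[i-1]},\qquad E_i=s_i\partial_{i}+\tfrac12,
\end{align}
and let $x_A$, $D_A$, $E_A$ be the sums of these operators over $i\in A$. The strings of reflections implement the coproduct of $\mathfrak{osp}(1|2)$. Two sign rules are immediate:
\begin{enumerate}
\item[(a)] if $A\cap B=\emptyset$, each of $x_A,D_A$ anticommutes with each of $x_B,D_B$;
\item[(b)] $R_B$ anticommutes with $x_i,D_i$ if $i\in B$, and commutes with them otherwise.
\end{enumerate}
In one variable we have
\begin{align}\label{one}
x_iD_i=s_i\partial_i-\mu_iR_i,\qquad D_ix_i=s_i\partial_i+1+\mu_iR_i,\qquad D_i^2=\partial_i^2-\frac{\mu_i}{s_i^2}(\mu_i-R_i).
\end{align}
With (a) and homogeneity, this gives the $\mathfrak{osp}(1|2)$ relations
\begin{align}\label{osp}
\{D_A,x_A\}=2E_A,\qquad [E_A,x_A]=x_A,\qquad [D_A,E_A]=D_A.
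\end{align}
The sCasimir and Casimir operators are
\begin{align}\label{S}
S_A=\tfrac12\big([D_A,x_A]-1\big)=E_A-\tfrac12-x_AD_A=D_Ax_A-E_A-\tfrac12,\qquad Q_A=S_AR_A.
\end{align}
We omit the subscript from $x$, $D$, $E$, $S$ when $A=[n]$.

The last two forms of $S_A$ give $\{S_A,x_A\}=[E_A,x_A]-x_A=0$ and $\{S_A,D_A\}=[D_A,E_A]-D_A=0$. By (b), $Q_A$ therefore commutes with $x_A$ and $D_A$. By (a) and (b), it also commutes with $x_i$ and $D_i$ for $i\notin A$. Hence
\begin{align}\label{central}
[Q_A,x_C]=[Q_A,D_C]=0\qquad\text{if $A\subset C$ or $A\cap C=\emptyset$.}
\end{align}

We now prove (i). Rule (a) and \eqref{one} give
\[
S_A=-\frac12+\sum_{i\in A}\big(\tfrac12+\mu_iR_i\big)+\sum_{\substack{j<k\\ j,k\in A}}(D_jx_k-x_jD_k).
\]
Since $R_{[j-1]}R_{[k-1]}=R_j\cdots R_{k-1}$, this is the large bracket in \eqref{M}, and so $Q_A=M_A$. Next, $S$ commutes with $E$ and anticommutes with $x$, whence
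\[
x^2D^2=x\big(E-\tfrac12-S\big)D=\big(E-\tfrac32+S\big)\big(E-\tfrac12-S\big)=(E-1)^2-\big(S-\tfrac12\big)^2.
\]
By (a), $x^2=|s|^2$ and $D^2=\sum_iD_i^2$. The polar form of the Laplacian reads $\sum_{j<k}J_{jk}^2=(E-1)^2-\frac14(n-2)^2-|s|^2\nabla^2$. Together with \eqref{one}, these formulas yield
\begin{align}\label{HS}
H=(E-1)^2-x^2D^2-\frac{(n-2)^2}{4}=S^2-S-\frac{(n-1)(n-3)}{4}.
\end{align}
By \eqref{central}, $Q_A$ commutes with $x$ and $D$, hence with $S$ and $H$. Each $R_i$ commutes with every term of \eqref{H}. This proves (i).

We come to (ii), and begin with \eqref{mixed}. Put $K=A\setminus B$ and $L=A\cap B$. By (b), conjugation by $R_B$ fixes $x_K,D_K$ and changes the signs of $x_L,D_L$. The parallelogram law
\[
[D_K+D_L,\,x_K+x_L]+[D_K-D_L,\,x_K-x_L]=2[D_K,x_K]+2[D_L,x_L]
\]
therefore says that
\begin{align}\label{par}
S_A+R_BS_AR_B=1+2S_L+2S_K.
\end{align}
Multiply on the right by $R_AR_B=R_{A\triangle B}=R_LR_{A\cup B}=R_KR_{B\setminus A}$. The result is \eqref{mixed}.

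Now define, for any operator $Z$,
\begin{align}
\Phi(Z)=\tfrac14\{D,[x,Z]\}-\tfrac12Z.
\end{align}
Because $Q_A$ commutes with $x$ and $D$,
\begin{align}\label{linear}
\Phi(Q_AZ)=Q_A\Phi(Z),\qquad \Phi(ZQ_A)=\Phi(Z)Q_A.
\end{align}
By the sign rules, $[x,R_C]=2x_CR_C$, and this operator anticommutes with $D_i$ for $i\notin C$. Thus
\begin{align}\label{PhiR}
\Phi(R_C)=\tfrac12\{D_C,x_CR_C\}-\tfrac12R_C=\tfrac12\big([D_C,x_C]-1\big)R_C=Q_C.
\end{align}
Apply $\Phi$ to \eqref{mixed}. By \eqref{linear} and \eqref{PhiR}, each $R_C$ is replaced by $Q_C$ and nothing else changes. This is \eqref{BI}, and the proof of the theorem is complete.

\section{Wavefunctions}

We shall now recover the separated solutions of \cite{DGLV} with their normalization. We use the usual first step of a Clebsch--Gordan problem, which is to write the lowest weight vectors of a tensor product as alternating sums. Put
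\[
G=\prod_{i=1}^n|s_i|^{\mu_i},\qquad \gamma_i=\mu_i+\tfrac12,\qquad \gamma_A=\sum_{i\in A}\gamma_i,
\]
and let $\mathcal V_m$ be the space of real homogeneous polynomials of degree $m$ multiplied by $G$. Since $G^{-1}D_iG=\big(\partial_i+\frac{\mu_i}{s_i}(1-R_i)\big)R_{[i-1]}$, we have $D_iG=0$, and the operators of Section 3 preserve $\mathcal V=\bigoplus_m\mathcal V_m$.

For $\beta>0$, let $[p]_\beta=p$ for even $p$ and $[p]_\beta=p-1+2\beta$ for odd $p$, and let $[p]_\beta!=[1]_\beta\cdots[p]_\beta$. As $[p]_\beta+[p+1]_\beta=2(p+\beta)$, the relations \eqref{osp} give
\begin{align}\label{lower}
D_Ax_A^p\phi=[p]_\beta\,x_A^{p-1}\phi\qquad\text{whenever $D_A\phi=0$ and $E_A\phi=\beta\phi$.}
\end{align}
Fix nonnegative integers $\mathbf j=(j_1,\dots,j_{n-1})$ with sum $|\mathbf j|=m$. Put $m_k=j_1+\dots+j_{k-1}$ and $\beta_k=m_k+\gamma_{[k]}$. For a given $k$ with $2\leq k\leq n$, abbreviate
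\[
j=j_{k-1},\qquad\alpha=\gamma_k,\qquad\beta=\beta_{k-1},\qquad X=x_{[k-1]},\qquad Y=x_k,
\]
and define
\begin{align}\label{P}
\mathbf P_k=\sum_{p+q=j}(-1)^{q(q+1)/2}\frac{[j]_\beta!}{[p]_\beta!\,[q]_\alpha!}\,Y^qX^p,\qquad \phi_1=G,\qquad \phi_k=\mathbf P_k\phi_{k-1},\qquad\psi_{\mathbf j}=\phi_n.
\end{align}
The function $\phi_k/G$ is a homogeneous polynomial of degree $m_k$ in $s_1,\dots,s_k$, so $E_{[k]}\phi_k=\beta_k\phi_k$.

We claim that $D_{[k]}\phi_k=0$. This holds for $k=1$. Assume it for $k-1$, and let $e_{p,q}=Y^qX^p\phi_{k-1}/([p]_\beta!\,[q]_\alpha!)$, with $e_{p,q}=0$ if an index is negative. The function $X^p\phi_{k-1}$ is annihilated by $D_k$ and has eigenvalue $\alpha$ under $E_k$. Hence \eqref{lower} and (a) give
\[
D_{[k]}e_{p,q}=e_{p,q-1}+(-1)^qe_{p-1,q},
\]
and with the signs in \eqref{P} the sum $D_{[k]}\phi_k$ telescopes to zero.

It follows from \eqref{S} that $S_{[k]}\phi_k=(\beta_k-\frac12)\phi_k$. By \eqref{central}, $Q_{[k]}$ commutes with $\mathbf P_l$ for $l>k$. Using also \eqref{HS}, we obtain
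\begin{align}
Q_{[k]}\psi_{\mathbf j}&=(-1)^{m_k}\big(\beta_k-\tfrac12\big)\psi_{\mathbf j},& S\psi_{\mathbf j}&=\big(m+\gamma_{[n]}-\tfrac12\big)\psi_{\mathbf j},\label{eig}\\
H\psi_{\mathbf j}&=\mathcal E_m\psi_{\mathbf j},& \mathcal E_m&=(m+\gamma_{[n]}-1)^2-\tfrac14(n-2)^2.\label{energy}
\end{align}
When all $\mu_i$ vanish, $\mathcal E_m$ is the familiar $m(m+n-2)$. The value $(m+\gamma_{[n]})(m+\gamma_{[n]}-2)$ printed in the arXiv text of \cite{DGLV} exceeds $\mathcal E_m$ by $n(n-4)/4$, and so is correct only for $n=4$.

To express $\mathbf P_k$ through Jacobi polynomials, we use their series \cite[(4.3.2)]{Szego} in the form
\begin{align}
F_c^{\alpha,\beta}:=\sum_{r+t=c}\frac{u^r(-v)^t}{r!\,t!\,\Gamma(r+\beta)\Gamma(t+\alpha)}=\frac{(u+v)^c}{\Gamma(c+\alpha)\Gamma(c+\beta)}\,P_c^{(\alpha-1,\beta-1)}\Big(\frac{u-v}{u+v}\Big),
\end{align}
with $F_{-1}^{\alpha,\beta}=0$. Take $u=X^2=s_1^2+\dots+s_{k-1}^2$, $v=Y^2=s_k^2$, $c=\lfloor j/2\rfloor$ and $d=j-c$. In terms of Pochhammer symbols, $[2r]_\beta!=4^rr!\,(\beta)_r$ and $[2r+1]_\beta!=2\cdot4^rr!\,(\beta)_{r+1}$. Separating even and odd $q$ in \eqref{P} then gives
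\begin{align}\label{Jacobi}
\mathbf P_k=c!\,\Gamma(\alpha)\Gamma(d+\beta)\times
\begin{cases}
F_c^{\alpha,\beta}+F_{c-1}^{\alpha+1,\beta+1}XY&\text{if $j=2c$,}\\[2pt]
F_c^{\alpha,\beta+1}X-F_c^{\alpha+1,\beta}Y&\text{if $j=2c+1$.}
\end{cases}
\end{align}
These are the factors found in \cite{DGLV}, where a superscript $\gamma_4$ should read $\gamma_k$.

For the orthogonality, equip $\mathcal V$ with the product $\langle f,g\rangle=\int_{\mathbb R^n}fg\,e^{-|s|^2}ds$. In polar coordinates,
\begin{align}\label{polar}
\langle f,g\rangle=\tfrac12\,\Gamma\big(\tfrac{m+m'}{2}+\gamma_{[n]}\big)\int_{S^{n-1}}fg,\qquad f\in\mathcal V_m,\quad g\in\mathcal V_{m'}.
\end{align}
The operators $x_i$ and $R_i$ are symmetric, and integration by parts gives $D_i^*=2x_i-D_i$. The hyperplane $s_i=0$ causes no difficulty, since $fg$ is continuous and the singular terms are $O(\mu_i|s_i|^{2\mu_i-1})$. Hence $S_A$ is symmetric, and so is $Q_A$ because $S_A$ commutes with $R_A$. The absolute values of the eigenvalues of the $Q_{[k]}$ in \eqref{eig} determine $\mathbf j$. The $\psi_{\mathbf j}$ are therefore orthogonal in $\mathcal V$, and by \eqref{polar} also on the sphere.

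For the normalization we use the Jacobi norm \cite[(4.3.3)]{Szego},
\[
\int_0^1P_c^{(\alpha-1,\beta-1)}(1-2z)^2\,z^{\alpha-1}(1-z)^{\beta-1}dz=\frac{\Gamma(c+\alpha)\Gamma(c+\beta)\,(c+\alpha+\beta-1)_c}{c!\,\Gamma(2c+\alpha+\beta)},\qquad\alpha,\beta>0.
\]
With $u=\rho(1-z)$ and $v=\rho z$, it gives
\[
N_c^{\alpha,\beta}:=\int_0^\infty\!\!\int_0^\infty\big(F_c^{\alpha,\beta}\big)^2u^{\beta-1}v^{\alpha-1}e^{-u-v}\,du\,dv=\frac{(c+\alpha+\beta-1)_c}{c!\,\Gamma(c+\alpha)\Gamma(c+\beta)},\qquad N_{-1}^{\alpha,\beta}=0.
\]
By homogeneity, the image of the measure $\phi_{k-1}^2e^{-|s|^2}ds$ under $s\mapsto(u,v)$ is
\[
\frac{\|\phi_{k-1}\|^2}{\Gamma(\alpha)\Gamma(\beta)}\,u^{\beta-1}v^{\alpha-1}e^{-u-v}\,du\,dv.
\]
Applied to $\phi_{k-1}$, the two terms in \eqref{Jacobi} have opposite parities in $s_k$, so they are orthogonal. Since $X^*X=u$ and $Y^*Y=v$, they contribute the integrals $N_c^{\alpha,\beta}+N_{c-1}^{\alpha+1,\beta+1}$ for even $j$, and $N_c^{\alpha,\beta+1}+N_c^{\alpha+1,\beta}$ for odd $j$. In both cases the sum equals $(c+\alpha+\beta)_d/\big(c!\,\Gamma(d+\alpha)\Gamma(d+\beta)\big)$. As $\beta_k=c+d+\alpha+\beta$, we find
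\begin{align}
\frac{\|\phi_k\|^2}{\|\phi_{k-1}\|^2}=\frac{\Gamma(\beta_k)}{\Gamma(\gamma_k)\Gamma(\beta_{k-1})}\,\eta_k^{-2},\qquad \eta_k=\frac{1}{\Gamma(\alpha)}\sqrt{\frac{\Gamma(c+\alpha+\beta)\,\Gamma(d+\alpha)}{c!\,\Gamma(d+\beta)}}.
\end{align}
Multiply over $k$, and use $\|G\|^2=\prod_i\Gamma(\gamma_i)$ and \eqref{polar}. This shows that the functions
\begin{align}
\Psi_{\mathbf j}=\frac{\eta_2\cdots\eta_n}{\sqrt2}\,\mathbf P_n\cdots\mathbf P_2\,G\qquad\text{satisfy}\qquad\int_{S^{n-1}}\Psi_{\mathbf j}\Psi_{\mathbf j'}=\delta_{\mathbf j,\mathbf j'}.
\end{align}

Completeness follows by counting. On the sphere $x$ is a symmetric involution, and it reverses the sign of the eigenvalue of $S$, which is positive for $\Psi_{\mathbf j}$. The $\Psi_{\mathbf j}$ and the $x\Psi_{\mathbf j}$ thus form together an orthonormal family on $S^{n-1}$. The functions $x^r\Psi_{\mathbf j}$ with $r+|\mathbf j|=m$ restrict to distinct members of this family, and there are $\dim\mathcal V_m$ of them. They are therefore a basis of $\mathcal V_m$, on which $S$ has the eigenvalues $(-1)^r(m-r+\gamma_{[n]}-\frac12)$. On $\ker D\cap\mathcal V_m$ we have $S=m+\gamma_{[n]}-\frac12$, which forces $r=0$. Hence the $\Psi_{\mathbf j}$ with $|\mathbf j|=m$ are a basis of $\ker D\cap\mathcal V_m$, as asserted in \cite{DGLV}, and the Fischer decomposition
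\[
\mathcal V_m=\bigoplus_{r=0}^mx^r(\ker D\cap\mathcal V_{m-r})
\]
comes out as a consequence. Finally, $\mathcal V$ restricts to a dense subspace of $L^2(S^{n-1})$ by the Stone--Weierstrass theorem. The $\Psi_{\mathbf j}$ and the $x\Psi_{\mathbf j}$ are thus an orthonormal basis of $L^2(S^{n-1})$. By \eqref{HS} they are eigenfunctions of $H$, with energies $\mathcal E_{|\mathbf j|}$ and $\mathcal E_{|\mathbf j|+1}$ respectively.

\section{Conclusion}

The higher rank Bannai--Ito relations have been obtained from the parallelogram identity \eqref{par} and the two properties \eqref{linear} and \eqref{PhiR} of the map $\Phi$. The argument involves no induction, no rank one case and no division by the parameters. It uses only the sign rules and the relations \eqref{osp}, so it applies unchanged to any $n$-fold tensor product of representations of $\mathfrak{osp}(1|2)$ with their grade involutions. The same relations gave the Hamiltonian and, through a telescoping sum, its separated wavefunctions.

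It would be interesting to know whether the higher rank $q$-Bannai--Ito and Askey--Wilson relations \cite{DeClercq} are likewise images of identities that are linear in the Casimir operators.

\end{document}
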